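\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gM}{\mathfrak M}
\newcommand{\gS}{\mathfrak S}
\newcommand{\ru}{{\underline r}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rhobar}{\overline\rho}
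\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Irreducible crystalline loci with large irregular weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p>2$ and let $K/\Q_p$ be unramified. The locus of mod $p$ representations of $G_K$ with a crystalline lift of given Hodge type is known to be irreducible when the gaps between the weights are at most $p$, or at most $p^h$ after $h-1$ embeddings with equal weights, the Steinberg case excepted. We prove irreducibility in a larger range, in every dimension. The new range depends on the $p$-adic valuations of the gaps. In dimension two, for irregular Hodge types with one regular embedding and a gap of any size, we determine exactly when the special fibre of the crystalline stack is irreducible and generically reduced. For gaps not divisible by $p^{[K:\Q_p]}-1$, the same criterion decides irreducibility alone.
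\end{abstract}
\maketitle

\section{Introduction}

\subsection{Crystalline loci}
Let $p>2$, and let $K/\Q_p$ be unramified of degree $f$. Label the embeddings $\tau_i$ of its residue field by $i\in\Z/f\Z$ so that $\tau_{i+1}^p=\tau_i$. A Hodge type $\ru$ of rank $n$ consists of integers $r_{i,1}\ge\dots\ge r_{i,n}$ for each $i$. We call $r_i=r_{i,1}-r_{i,n}$ its \emph{gap} at $i$. Emerton and Gee attach to $\ru$ a flat $p$-adic formal stack $\cX^\ru$ of crystalline representations. The finite type points of $\cX^\ru_\red$ are the mod $p$ representations with a crystalline lift of type $\ru$, and $\cX^\ru_\red$ is equidimensional, of the dimension of the flag variety of type $\ru$ \cite[Thms.~4.8.12, 4.8.14]{EG}.

For $n=2$, Bellovin, Borade, Hilado, Kansal, Lee, Levin, Savitt and Wiersema \cite{BBH} proved that $\cX^\ru_\red$ is irreducible if all gaps are at most $p$ and not all equal $p$. The inclusions among these loci are classified in \cite{KLS}. Bartlett found that vanishing gaps allow the others to be larger. Assume throughout that $I=\{i:r_i>0\}$ is nonempty. For $j\in I$ let $j^-=j-h_j$ be the preceding element of $I$, where $1\le h_j\le f$, and put $q_j=p^{h_j}$.

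\begin{thm}[{\cite[Thm.~1.1]{Bar}}]\label{thm:bartlett}
In any rank, if $r_j\le q_j$ for all $j\in I$ and not all gaps equal $p$, then $\cX^\ru_\red$ is irreducible.
\end{thm}

\subsection{Larger gaps}
Bartlett suggests that the simplest pieces of a Breuil--M\'ezard theory in irregular weight should occur in roughly this range. We show that irreducibility persists beyond it, in a way governed by the $p$-adic valuations of the weights.

\begin{defn}
For an integer $c\ge0$ put
\[\kappa(c)=\min\{k\ge1: k+v_p(k)>c\}.\]
For $j\in I$ put $c_j=0$ if $q_j\mid r_j$, and $c_j=\min_a v_p(r_{j,a}-r_{j,n})$ otherwise.
\end{defn}

Thus $\kappa(c)\ge1$ always, and $\kappa(c)=c+1$ for $c<p$.

\begin{thm}\label{thm:A}
Let $\ru$ be a Hodge type of any rank, not all of whose gaps equal $p$. If
\[r_j\le q_j\,\kappa(c_{j^-})\qquad\text{for all }j\in I,\]
then $\cX^\ru_\red$ is irreducible.
\end{thm}

This contains the irreducibility theorem of \cite{BBH}, and Theorem~\ref{thm:bartlett} for odd $p$. The proof uses neither. Our second result finds the exact range in rank two when there is one regular embedding.

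\begin{thm}\label{thm:B}
Let $n=2$, $f\ge2$ and $q=p^f$. Suppose that one gap equals $r\ge1$ and the others vanish. The following are equivalent.
\begin{enumerate}
\item The special fibre of $\cX^\ru$ is irreducible and generically reduced.
\item We have $r<q\,\kappa(v_p(r))$; and if $r=fq$, then $i+v_p(i)=v_p(r)$ for some $0<i<f$.
\end{enumerate}
If $q-1\nmid r$, they are also equivalent to the irreducibility of $\cX^\ru_\red$.
\end{thm}

The inequality in (2) says that $p^i$ divides $\binom ri$ for all $i\le r/q$.

\begin{example}
If $f\le p$, condition (2) reads $r<q\min(v_p(r)+1,f)$. For quadratic $K$ the theorem covers every non-scalar irregular Hodge type of rank two, and (2) holds exactly when $r\le p^2$, or $p\mid r$ and $r<2p^2$. In particular the locus is reducible for $r=p^2+1$ and irreducible again for $r=p^2+p$.
\end{example}

\begin{remark}
We do not classify all irreducible crystalline loci. If $q-1\mid r$ and (2) fails, we do not rule out a single component of multiplicity greater than one. With several regular embeddings we prove only sufficiency. Further irreducible cases should exist there: for gaps $(1,2p)$, the Breuil--M\'ezard formula predicts irreducibility because $\mathrm{Sym}^{2p-1}$ is irreducible mod $p$.
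\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:BK} recalls the period matrices of a Breuil--Kisin module. Section~\ref{sec:irred} proves Theorem~\ref{thm:A}. As in \cite{GLS14,Bar}, the shape of Frobenius is deduced from the integrality of the first few terms of these matrices. The new input is that the connection is divisible by $p^{c_j}$ in a suitable basis, which makes more terms integral. This is proved with divided powers of a rotation operator, in the spirit of the $\mu_p$-equivariance of \cite{BGK}.

Section~\ref{sec:one} proves Theorem~\ref{thm:B}. Condition (1) forces the non-ordinary representations to form a single integral family over the open unit disc. A first-order calculation at the centre of the disc, and an explicit construction in the remaining cases, show when this is impossible.

\subsection{Notation and conventions}
Let $L/\Q_p$ be a finite extension, enlarged as needed, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Write $v=v_p$. The cyclotomic character has Hodge--Tate weight $-1$, and our functors are covariant. Twisting by a crystalline character, we assume $r_{i,n}=0$, and we set $\lambda_j=\diag(r_{j,1},\dots,r_{j,n})$. Let $K_\infty=K(p^{1/p^\infty})$. Put
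\[\gS=\cO[\![u]\!],\quad E=u-p,\quad t=u/p,\quad \cT=L\langle t\rangle,\quad \partial=u\tfrac d{du},\quad\theta=E\tfrac d{du}.\]
Let $\cO_\cE$ be the $p$-adic completion of $\gS[1/u]$, and $\cE=\cO_\cE[1/p]$. We use the Gauss valuations $v_s(\sum b_iu^i)=\inf_i(v(b_i)+is)$, extended to meromorphic functions and to matrices. On $\cT$ we also have $v_1(\sum b_iE^i)=\inf_i(v(b_i)+i)$. Finally,
\begin{equation}\label{eq:binom}
\kappa(c)\le c+1\le p^c,\qquad v\tbinom rk=v(r)-v(k)\quad\text{for }r\ne0,\ 1\le k\le p^{v(r)}.
\end{equation}

\section{Breuil--Kisin modules and their periods}\label{sec:BK}

\subsection{Period matrices}
A Breuil--Kisin module consists of free $\gS$-modules $\gM_i$ and partial Frobenius maps $\varphi^*\gM_{i-1}\to\gM_i$. For type $\ru$ these maps are isomorphisms when $i\notin I$. We therefore keep only the $\gM_j$ with $j\in I$ and the composite maps $\varphi_j^*\gM_{j^-}\to\gM_j$, where $\varphi_j(u)=u^{q_j}$. Their matrices satisfy
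\begin{equation}\label{eq:height}
A_j,\ E^{r_j}A_j^{-1}\in M_n(\gS).
\end{equation}
The \emph{period matrices} are the unique $P_j\in 1+uM_n(L[\![u]\!])$ with
\[P_jA_j(0)=A_j\varphi_j(P_{j^-}).\]
They converge on the open unit disc, and on $v(u)\ge1$ they are invertible away from $u=p$. We use Kisin's results \cite[\S1.2, Cor.~1.3.15, Prop.~2.1.5]{Kis06} in the following form.

\begin{thm}\label{thm:kisin}
Let $T$ be a lattice in a crystalline representation of type $\ru$. The \'etale $\varphi$-module of $T|_{G_{K_\infty}}$ has a model as in \eqref{eq:height}. The $A_j(0)$ give the crystalline Frobenius, and
\begin{equation}\label{eq:crys}
P_j\in\GL_n(L[\![E]\!])\,E^{\lambda_j}\,\GL_n(L).
\end{equation}
Conversely, matrices satisfying \eqref{eq:height} and \eqref{eq:crys} come from a $G_{K_\infty}$-stable lattice in a crystalline representation of type $\ru$.
\end{thm}

Put $N_j=(\partial P_j)P_j^{-1}$, the matrix of the connection on $\gM_j$. It depends only on the basis of $\gM_j$. By \eqref{eq:crys}, the matrix $(\theta P_j)P_j^{-1}=(E/u)N_j$ lies in $M_n(\cT)$, and its value at $u=p$ is conjugate to $\lambda_j$. In particular $v_1(N_j)=v_1((\theta P_j)P_j^{-1})>-\infty$.

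\begin{lemma}\label{lem:ode}
Let $R=1+\sum_{k\ge1}R_ku^k$ satisfy $v_1((\partial R)R^{-1})\ge c$ for an integer $c\ge0$. Then
\[v(kR_k)\ge c-k-\max(0,k-p^c).\]
In particular $R_k$ is integral for $k<\kappa(c)$.
\end{lemma}
\begin{proof}
Comparing coefficients gives $v(kp^kR_k)\ge c+\min_{i<k}v(p^iR_i)$. By induction this minimum is at least
\[-\sum_{0<i<k}\max(0,v(i)-c)=-v\big(\lfloor (k-1)/p^c\rfloor!\big)\ge-\max(0,k-p^c).\qedhere\]
\end{proof}

\subsection{Galois actions}
Map $u$ to $[p^\flat]\in\Ainf=W(\cO_{C^\flat})$ and put $\mathfrak t=\varphi^{-1}([\varepsilon]-1)$. Modulo $p$, the elements $u$ and $\mathfrak t$ have valuations $1$ and $1/(p-1)$. For $T$ as in Theorem~\ref{thm:kisin}, the group $G_K$ acts semilinearly on $\gM\otimes\Ainf$, commuting with Frobenius, through matrices $X_j(g)\equiv1\bmod\mathfrak t$; see \cite[Cor.~5.10]{GLS14} and \cite[\S3]{Bar}. The columns of the $P_j$ are crystalline periods, so $X_j(g)\,g(P_j)=P_j$ over $B^+_{\max}=\Ainf[u/p]^\wedge[1/p]$.

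\begin{lemma}\label{lem:galois}
If $P_j\equiv1\bmod u^k$, then $X_j(g)\equiv1\bmod u^k\mathfrak t$ for all $g\in G_K$.
\end{lemma}
\begin{proof}
The ring $\Ainf/u^k$ is $p$-torsion free and $p$-adically complete. The image of $\Ainf[u/p]$ in $(\Ainf/u^k)[1/p]$ has bounded denominators, so the quotient map extends to $B^+_{\max}$. It sends $P_j$ and $g(P_j)$ to $1$. Hence $X_j(g)\equiv1\bmod u^k\Ainf$. Moreover $u$ is a nonzerodivisor modulo $\mathfrak t$, since $\mathfrak t\Ainf$ is an intersection of prime ideals not containing $u$ \cite[Prop.~5.1.3]{Fon}.
\end{proof}

\section{Irreducibility}\label{sec:irred}

In this section $\ru$ satisfies the hypotheses of Theorem~\ref{thm:A}, and $\gM$ comes from a lattice of type $\ru$. Put $\kappa_j=\kappa(c_j)$. When $j$ is fixed we omit it, and use a prime for the index $j^-$. Thus $r\le q\kappa'$, and
\begin{equation}\label{eq:room}
q\nmid r\quad\Longrightarrow\quad c<h\ \text{ and }\ q\kappa'-r\ge p^c.
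\end{equation}
Some $j$ has $q\nmid r$ or $h>1$, since otherwise every gap would be $p$. We put $Q=\varphi(P')$ and $N'=\sum_{k\ge1}N'_ku^k$, so that $P=AQA(0)^{-1}$ and
\begin{equation}\label{eq:Q}
(\theta Q)Q^{-1}=\sum_{k\ge1}qN'_kEu^{qk-1}.
\end{equation}

\subsection{A bound for the connection}

\begin{lemma}\label{lem:step}
Suppose $v_1(N')\ge x$ for an integer $x$, and put $y=\min(c,\,x+h-\lfloor r/q\rfloor)$. Then $v_1(N)\ge y$ in some basis of $\gM_j$.
\end{lemma}
\begin{proof}
The terms of \eqref{eq:Q} with $k\le r/q$ lie in $p^yM_n(\cO[u])$. The others have $v_1\ge h+x+(q-1)k\ge y+r$. Expanding them in powers of $E$, we get
\[(\theta Q)Q^{-1}=p^y(B+E^{r+1}C),\qquad B\in M_n(\cO[u]),\quad C\in M_n(\cT),\quad v_1(C)\ge-1.\]
Therefore
\[(\theta P)P^{-1}=M+p^yE\cdot AC\cdot E^rA^{-1},\qquad M=(\theta A)A^{-1}+p^yABA^{-1}.\]
The second summand has $v_1\ge y$ and vanishes at $u=p$. So $M$ has no pole at $p$, and $M(p)$ is conjugate to $\lambda$. It follows that $M\in p^{\min(y,0)}M_n(\gS)$, which proves the lemma if $y\le0$.

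Suppose $y>0$, and consider the operator $\nabla=\theta-M=A(\theta-p^yB)A^{-1}$ on $\gS^n$. We claim that $\binom\nabla m$ preserves $\gS^n$ for $m\le p^y$. The operator $z^\theta=\sum_m\binom\theta m(z-1)^m$ is the substitution $E\mapsto zE$, so it is integral. We have $z^{\theta-p^yB}=G\,z^\theta$, where $G=\sum G_m(z-1)^m$ is the matrix with
\[G_0=1,\qquad z\,dG/dz=-p^y\,G\cdot z^\theta(B).\]
Thus $mG_m$ is $p^y$ times an integral combination of $G_0,\dots,G_{m-1}$, and $G_m$ is integral for $m<p^{y+1}$. Hence $\binom\nabla m$ preserves $\gS[1/E]^n$. It also preserves $\gS[1/p]^n$, and the claim follows.

These operators preserve each $E^i\gS^n$, and the eigenvalues of $\nabla$ on $E^i\gS^n/E^{i+1}\gS^n$ are the $i-r_{j,a}\equiv i\bmod p^y$. The operator $\Pi=\binom{\nabla-1}{p^y-1}$ is an integral combination of the $\binom\nabla m$ with $m<p^y$. For $b\in\Z$, the integer $\binom{b-1}{p^y-1}$ is prime to $p$ exactly when $p^y\mid b$. Let $W$ be the Fitting summand of $\gS^n/E^y\gS^n$ on which $\Pi$ is invertible. Since $y<p^y$, it maps isomorphically onto $\gS^n/E\gS^n$. The identity $\nabla\Pi=p^y\binom\nabla{p^y}$ gives $\nabla W\subset p^yW$. In a basis of $\gS^n$ lifting a basis of $W$, the matrix $M$ therefore has entries in $(p^y,E^y)$, so $v_1(M)\ge y$. The second summand above is only conjugated by this change of basis.
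\end{proof}

\begin{prop}\label{prop:conn}
There are bases of the $\gM_j$ with $v_1(N_j)\ge c_j$ for all $j\in I$.
\end{prop}
\begin{proof}
Let $d_j\ge0$ be the least integer such that $v_1(N_j)\ge c_j-d_j$ in some basis. By Lemma~\ref{lem:step}, $d\le\max(0,d'-e)$, where $e=c'+h-\lfloor r/q\rfloor-c$. If $q\nmid r$, then $\lfloor r/q\rfloor\le c'$ and $c<h$, so $e\ge1$. If $q\mid r$, then $r/q\le c'+1$ and $c=0$, so $e\ge h-1$. Thus every $e_j\ge0$ and some $e_j>0$. Going round the cycle $I$ shows that every $d_j=0$.
\end{proof}

\subsection{Finite type points}
By \eqref{eq:binom}, the diagonal matrix $(1-t)^{-\lambda_j}$ has integral coefficients in $u$-degrees less than $\kappa_j$. Let $\eta_j\in M_n(\F[u])$ be the reduction of this truncation. Put
\[X_j=\{B\in\GL_n(\F[\![u]\!]): B\text{ is constant mod }u^{\kappa_j}\},\]
regarded as a group scheme over $\F$.

\begin{thm}\label{thm:shape}
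There are bases of the $\gM_j$ such that, for all $j\in I$,
\[P_j\equiv1\bmod u^{\kappa_j}\qquad\text{and}\qquad A_j\equiv B_j\,\eta_j\,u^{\lambda_j}\bmod\varpi\quad\text{with }B_j\in X_j.\]
\end{thm}
\begin{proof}
Start from the bases of Proposition~\ref{prop:conn}. Let $S_j$ be the part of $P_j$ of degree less than $\kappa_j$. It lies in $\GL_n(\gS)$ by Lemma~\ref{lem:ode}. Fix $j$, and write $P'=\sum P'_ku^k$.

Let $k\ge\kappa'$ and $i<q\kappa'$, and put $m=qk-i>3(k-\kappa')$. The coefficient of $E^i$ in $P'_ku^{qk}$ is $\frac{qk}m\binom{qk-1}{m-1}p^mP'_k$. By Lemma~\ref{lem:ode}, its valuation is at least
\[h+m-v(m)-1-2(k-\kappa').\]
This is positive because $m-v(m)\ge2m/3$. So there is $V\in\GL_n(\gS)$ with
\[V\equiv Q\bmod E^{q\kappa'},\qquad V\equiv\varphi(S')\bmod\varpi.\]

By \eqref{eq:crys} and the Iwasawa decomposition, $AQ\in\GL_n(L[\![E]\!])E^\lambda C$ for some $C\in\GL_n(\cO)$. Put $H=CV^{-1}QC^{-1}$, so that $H\equiv1\bmod E^{q\kappa'}$. As $q\kappa'\ge r$, the matrix $U=AVC^{-1}E^{-\lambda}$ has no pole at $p$. Its determinant is a unit, so $U\in\GL_n(\gS)$. We have
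\begin{equation}\label{eq:AV}
AV=UE^\lambda C,\qquad AQ=UE^\lambda HC.
\end{equation}

We claim that
\[R:=(1-t)^{-\lambda}U^{-1}P\,U(0)=(-p)^\lambda HH(0)^{-1}(-p)^{-\lambda}\]
is congruent to $1$ modulo $(\varpi,u^\kappa)$. If $c=0$ there is nothing to prove, so assume $c>0$. The terms of \eqref{eq:Q} with $k<\kappa'$ are integral, and the others have $v_1\ge h+c'+(q-1)\kappa'\ge q\kappa'$. Hence $(\theta H)H^{-1}$ is the sum of an integral matrix and a matrix with $v_1\ge q\kappa'$. It is also divisible by $E^{q\kappa'}$, so it has $v_1\ge q\kappa'$. By \eqref{eq:room},
\[v_1((\partial R)R^{-1})\ge q\kappa'-r\ge c+1,\]
and Lemma~\ref{lem:ode} gives the claim.

It follows that $S^{-1}U\equiv U(0)\eta\bmod(\varpi,u^\kappa)$. By \eqref{eq:AV}, the reduction of $S^{-1}A\varphi(S')C^{-1}$ lies in $X_j\eta_ju^{\lambda_j}$. Now change the basis of each $\gM_{j^-}$ by $S_{j^-}C_j^{-1}$.
\end{proof}

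\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:proofA}
Let $\mathsf P_j\subset\GL_n$ be the parabolic subgroup of those $g$ for which $u^{\lambda_j}gu^{-\lambda_j}$ is integral. Let $X=\prod_jX_j$, and let $\cG\subset X$ be the subgroup on which $g_{j^-}(0)\in\mathsf P_j$ for all $j$. Put $D_j=\eta_ju^{\lambda_j}$. Change of basis acts on the matrices $B_jD_j$ by
\[B_j\mapsto g_j^{-1}B_j\cdot D_j\varphi_j(g_{j^-})D_j^{-1}.\]
For $g\in\cG$ the last factor lies in $X_j$. Indeed, it is integral since $q\kappa'\ge r$. If $c>0$, it is constant modulo $u^{p^c}$, by \eqref{eq:room} and because $p^c$ divides the weights. So $\cG$ acts on $X$.

For large $m$, the $m$-th congruence subgroup acts freely, and its orbits are its cosets (the contraction argument of \cite[Prop.~2.2]{PR}). Hence $\cF=[X/\cG]$ is an irreducible algebraic stack of finite type. Its dimension is $D=\sum_j\dim\GL_n/\mathsf P_j$, which is the dimension of every component of $\cX^\ru_\red$. It has a representable morphism to the stack $\cR_n$ of \'etale $\varphi$-modules, whose diagonal is affine of finite presentation.

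Restriction to $G_{K_\infty}$ gives a map $\cX_\red^\ru\to\cR_n$ \cite[\S3.7]{EG}. A point of $\cX^\ru_\red\times_{\cR_n}\cF$ carries a semilinear $G_K$-action over $C^\flat$. Let $\cW$ be the locus where its matrices satisfy
\[X_j(g)\equiv1\bmod u^{\kappa_j}\mathfrak t\qquad\text{for all }j\text{ and }g.\]
This condition is invariant under $\cG$. It is closed, because over an $\F$-algebra $R$ it is the vanishing of elements of the free $R$-module $(C^\flat/u^{\kappa_j}\mathfrak t\cO_{C^\flat})\otimes R$. The representable morphism $\cW\to\cX^\ru_\red$ is surjective, by Theorem~\ref{thm:shape} and Lemma~\ref{lem:galois}.

A finite type point of $\cF$ carries at most one such action. To see this, let $\Delta_j$ be the difference of the matrices of $g$ in two of them. Then
\[\Delta_j\,g(B_jD_j)=B_jD_j\,\varphi^{h_j}(\Delta_{j^-}).\]
Write the $u$-adic valuation of $\Delta_j$ as $\kappa_j+\frac1{p-1}+d_j$, with $d_j\ge0$. We get
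\[d\ge qd'+\Big(q\kappa'-r-\kappa+\frac{q-1}{p-1}\Big).\]
The bracket is positive if $q\nmid r$, by \eqref{eq:room}. If $q\mid r$, then $\kappa=1$, so the bracket is nonnegative, and it is positive if $h>1$. Going round $I$ forces all $d_j=\infty$.

Thus $\cW\to\cF$ is fully faithful on finite type points. Every component of $\cX^\ru_\red$ is dominated by a component of $\cW$ of dimension at least $D$, and such a component must dominate $\cF$. By injectivity on points there is only one. \qed

\section{Hodge types with one regular embedding}\label{sec:one}

We now take $\ru$ as in Theorem~\ref{thm:B}, so $q\ge9$. A Breuil--Kisin module is a single $2\times2$ matrix, and $\varphi(u)=u^q$. Put $\cZ=\cX^\ru_\red$, which is equidimensional of dimension one.

\subsection{Non-ordinary points}
Let $a$ denote the trace of the $f$-th power of crystalline Frobenius. A representation of type $\ru$ is \emph{ordinary} if $a$ is a unit. It is then an extension of a crystalline character of weight $r$ by an unramified character. For each such pair of characters, the space of crystalline extensions has dimension one. If $v(a)>0$, weak admissibility shows that the Hodge line is not an eigenline. The representation is then irreducible, and is an unramified twist of the unique representation $V_a$ with characteristic polynomial $X^2-aX+(-p)^r$. The same uniqueness holds over $L[\epsilon]/\epsilon^2$.

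Put $e=(1-t)^r$ and $\gamma_i=\binom ri(-p)^{-i}$, and set
\[\Lambda=\prod_{i\ge0}\varphi^i(e)^{(-1)^i}=\sum_i\Lambda_iu^i\in\Z_p[\![t]\!].\]
Then $\Lambda\varphi(\Lambda)=e$, and $\Lambda_i=\gamma_i$ for $i<q$. The function $\Lambda$ is meromorphic on the open unit disc and holomorphic on $v(u)>1/q$.

Write $A\sim U^{-1}A\varphi(U)$ for $U\in\GL_2(\cT)$. This equivalence preserves \eqref{eq:crys} and the conjugacy class of $A(0)$. As in Bergdall--Levin \cite{BL} for $K=\Q_p$, we describe $V_a$ by
\begin{equation}\label{eq:Va}
\mat0{-1}{E^r}{a\Lambda}\sim\mat{a\varphi(\Lambda)}{-1}{E^r}0.
\end{equation}
The first matrix has period matrix $\diag(\prod_i\varphi^{2i+1}(e),\prod_i\varphi^{2i}(e))$, so it satisfies \eqref{eq:crys}. Taking $a=0$, we see that the semisimplified reduction of $V_0$ is irreducible if $q+1\nmid r$, and is a sum of two distinct characters otherwise.

Let $\cY$ be the $\cO$-flat part of the stack of points of $\cX^\ru$ equipped with a Breuil--Kisin model of height at most $r$. It is proper over $\cX^\ru$. Over a crystalline deformation ring $R$, it is the completion of a projective $R$-scheme $\cY_R$ with generic fibre $\Spec R[1/p]$ \cite[\S\S1.5--1.6]{Kis08}. The trace $a$ is a function on $\cY$, and so lies in the normalization of $R$. Let $\cN\subset\cZ$ be the closed image of the locus $a=\varpi=0$. By flatness, its finite type points are those with a non-ordinary lift.

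\begin{lemma}\label{lem:N}
Suppose $\cZ$ is irreducible. Then the special fibre of $\cX^\ru$ is generically reduced if and only if $\cN\ne\cZ$. If $q-1\nmid r$, then $\cN\ne\cZ$.
\end{lemma}
\begin{proof}
Reductions of ordinary representations give a nonsplit extension in $\cZ$ for each general pair of unramified parameters. These form a set of dimension $2-1=1$. So a general point $\rhobar$ of $\cZ$ is such an extension and has an ordinary lift, and near $\rhobar$ the pair of characters determines the point up to finitely many choices. Let $R$ be the unframed crystalline deformation ring of $\rhobar$. It is reduced and equidimensional of dimension three.

If the special fibre is generically reduced, then $R$ is formally smooth. So $a\in R$, it is a unit, and $\rhobar\notin\cN$. Conversely, if $\rhobar\notin\cN$, the universal deformation is an extension of two characters. These define a finite map $\cO[\![x_1,x_2]\!]\to R$, which induces an injection on $\overline\Q_p$-points. It is an isomorphism because its source is normal.

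If $\cN=\cZ$, a general $\rhobar$ has an irreducible lift. By Ribet's lemma, $\cZ$ then also contains nonsplit extensions of the same characters in the opposite order. If $q-1\nmid r$, exactly one of the two characters is ramified. The two orders then give disjoint constructible subsets of dimension one, which contradicts irreducibility.
\end{proof}

\begin{lemma}\label{lem:family}
Suppose $\dim\cN<1$. Then $q+1\nmid r$, and there is a representation $\rho:G_K\to\GL_2(\cO[\![a]\!])$ which specializes to a lattice in $V_a$ whenever $v(a)>0$, and also at $a=\epsilon\in\cO[\epsilon]/\epsilon^2$.
\end{lemma}
\begin{proof}
Choose a lattice $T\subset V_0$ with indecomposable reduction. Let $R$ be the crystalline deformation ring of that reduction with determinant $\det V_0$. Let $\widetilde R$ be the normalization of the component through $T$. It is a complete local domain of dimension two, and $a$ lies in its maximal ideal.

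Suppose $a$ lay in a minimal prime over $\varpi$. By the valuative criterion for $\cY_R$, a component of $\Spec R/\varpi$ would map into $\cN$. Since $\cN$ is stable under unramified twists, this would give $\dim\cN=1$. So $\widetilde R$ is finite over $\cO[\![a]\!]$. A representation $V_a$ has at most one lattice with the given reduction, up to scaling. Hence the extension has degree one and $\widetilde R=\cO[\![a]\!]$. This gives $\rho$.

Now suppose $q+1\mid r$. Ribet's lemma gives two choices of $T$ with non-isomorphic reductions, and so two families $\rho,\rho'$ with the same traces. The module $\Hom_{G_K}(\rho,\rho')$ is reflexive of rank one, hence free. A generator $g$ is nonzero at every height one prime. By irreducibility of the $V_a$, it is invertible at each such prime other than $(\varpi)$. Since $g$ is not an isomorphism, it has rank one modulo $\varpi$.

By the valuative criterion, $\rho/\varpi$ and $\rho'/\varpi$ have Breuil--Kisin matrices $A,A'$ over $\F[\![a,u]\!]$, and $A(0)$ has trace $a$. The matrix $G$ induced by $g$ satisfies $GA=A'\varphi(G)$ modulo each power of $a$. So its poles in $u$ have order at most $r/(q-1)$. Its kernel is then a free \'etale $\varphi$-module of rank one over $\F[\![a,u]\!][1/u]$. The leading $u$-coefficient of its Frobenius is therefore a unit of $\F[\![a]\!]$. On the other hand, over $\F(\!(a)\!)(\!(u)\!)$ the matrix $A$ can be made triangular, and the leading coefficients on its diagonal have $a$-adic valuations $1$ and $-1$. The leading coefficient is an invariant of a rank one $\varphi$-module, so this is a contradiction.
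\end{proof}

\subsection{A first-order obstruction}

\begin{prop}\label{prop:obstruction}
If $\dim\cN<1$, then $\gamma_i\in\Z_p$ for all $i<r/q$. Equivalently, $r\le q\,\kappa(v(r))$.
\end{prop}

The proof occupies this subsection. We assume the conclusions of Lemma~\ref{lem:family}. Put $\nu=r/(q+1)\notin\Z$. For pairs of functions define
\[\Phi(y,z)=(E^{-r}\varphi z,\ E^r\varphi y),\qquad w_s(y,z)=\min(v_s(y)+\nu s,\ v_s(z)-\nu s).\]
Then $w_s(\Phi m)=w_{qs}(m)$ for $0\le s\le1$. Give $(u^i,0)$ the \emph{weight} $i+\nu$, and $(0,u^i)$ the weight $i-\nu$. Modulo $\varpi$ the operator $\Phi$ multiplies weights by $q$, and no weight is zero. Hence
\begin{equation}\label{eq:inj}
w_0((1-\Phi)n)=w_0(n)\qquad\text{for }n\in\cE^2.
\end{equation}

To $m=(y,z)$ attach the first-order deformation $\smat{\epsilon E^ry}{-1}{E^r}{\epsilon z}$. A change of basis congruent to $1$ modulo $\epsilon$ alters its diagonal entries by adding $(1-\Phi)n$ to $m$, where $n$ is formed from the off-diagonal entries of the change of basis.

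\begin{lemma}\label{lem:class}
For every $C$ there is a pair $n_0$, holomorphic on $v(u)>1/q$, with the following properties. We have $w_1((1-\Phi)n_0)\ge C$, and
\[m:=(0,\Lambda)+(1-\Phi)n_0\]
lies both in $E^{-r}L[u]\oplus L[u]$ and in $\cO_\cE^2+(1-\Phi)\cE^2$.
\end{lemma}
\begin{proof}
Take $d$ large. We seek $n_0=(y,z)$ such that $y$ is the quotient of $\varphi z$ on division by $E^r$, and $z$ is the part of $E^r\varphi y-\Lambda$ of degree at least $d$. For $z\in u^d\cT$ we have $v_1(E^r\varphi y)\ge v_1(z)+(q-1)d$. So there is a solution in $\cT^2$, and it tends to zero as $d\to\infty$. The defining equations show that it converges on $v(u)>1/q$, and that $m\in E^{-r}L[u]\oplus L[u]$.

After rescaling $\epsilon$, the matrix attached to $m$ is a Breuil--Kisin module. It is equivalent to \eqref{eq:Va} with $a=\epsilon$, so it describes $V_\epsilon$ by Theorem~\ref{thm:kisin}. By Lemma~\ref{lem:family}, $V_\epsilon$ contains a stable $\cO[\epsilon]$-lattice. This lattice deforms the lattice in $V_0$, which is unique up to scaling. Comparing the diagonal entries of the two Frobenius matrices over $\cE[\epsilon]$ gives the last assertion.
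\end{proof}

\begin{lemma}\label{lem:trunc}
If $m\in\cE^2$ and $w_1(m)\ge C$, there is $n\in\gS[1/pu]^2$ with $w_s(m-(1-\Phi)n)\ge C$ for all $s\in[0,1]$.
\end{lemma}
\begin{proof}
Let $m_+$ be the part of $m$ of positive weight. Then $w_1(\Phi m_+)=w_q(m_+)\ge w_1(m)+\frac{q-1}{q+1}$. Hence the series
\[n=m_++(\Phi m_+)_++(\Phi(\Phi m_+)_+)_++\cdots\]
converges for $w_1$, with bounded coefficients. The pair $m-(1-\Phi)n$ has $w_1\ge C$ and only negative weights, which gives the result.
\end{proof}

\begin{lemma}\label{lem:far}
We have $r\le q^2$.
\end{lemma}
\begin{proof}
\emph{Step 1: a small representative.} Take $m$ as in Lemma~\ref{lem:class} with $C=0$, so $w_1(m)\ge-\nu$. By Lemma~\ref{lem:trunc}, $m=m_1+(1-\Phi)n_1$ with $w_s(m_1)\ge-\nu$ on $[0,1]$. Write $m_1=m_2+(1-\Phi)n_2$ with $m_2\in\cO_\cE^2$. We may discard all integral coefficients of $n_2$. Then $n_2\in\gS[1/pu]^2$, and $w_0(n_2)\ge-\nu$ by \eqref{eq:inj}.

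Multiply the two components of $\Phi n_2\equiv n_2-m_1\bmod\cO_\cE^2$ by $E^r$ and $E^{-r}$ respectively. Every nonzero coefficient on the left is now non-integral, so it has the same valuation as the corresponding coefficient on the right. Therefore
\[w_{qs}(n_2)\ge\min(w_s(n_2),-\nu)\qquad(0\le s\le1).\]
Iterating from $s$ near $0$ gives $w_s(n_2)\ge-\nu$ for all $s\le q$. Thus $w_1(m_2)\ge-\nu$ and $w_0(m_2)\ge0$. By concavity, $w_s(m_2)\ge-\nu s$ on $[0,1]$. The pair $n=n_1+n_2-n_0$ is holomorphic on the punctured disc $v(u)>1/q$, and
\begin{equation}\label{eq:cob}
(1-\Phi)n=(0,\Lambda)-m_2.
\end{equation}

\emph{Step 2: a bound for the derivative.} Put $\iota(y,z)=((-p)^r\Lambda y,\Lambda^{-1}z)$. Then $\iota\Phi\iota^{-1}$ swaps the components and applies $\varphi$. Hence $\nabla=\iota^{-1}\partial\iota$ satisfies $\nabla\Phi=q\Phi\nabla$. It kills $(0,\Lambda)$ and does not decrease any $w_s$. The pair $\omega=\nabla n$ satisfies
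\[\omega=q\Phi\omega-\nabla m_2.\]
This equation continues $\omega$ to the punctured open unit disc, with at most simple poles, all at zeros of the $\varphi^i(E)$. Put $F(s)=w_s(\omega)$. We claim that
\begin{equation}\label{eq:F}
F(1)\ge-\max(f+\nu/q,\ 2f+\nu/q^2).
\end{equation}
If not, the equation for $\omega$ gives $F(q^{-1})=F(1)+f$ and $F(q^{-2})=F(1)+2f$. The function $F(s)+\min(qs,1)$ is concave on $[q^{-2},1]$, because $\varphi(E)\omega$ is holomorphic on the corresponding open annulus. It drops by $f-1+1/q$ on $[q^{-2},q^{-1}]$. It drops by $f$ on $[q^{-1},1]$, which is $q$ times as long. Concavity gives $f\ge q(f-1)+1$, which is false for $f\ge2$.

\emph{Step 3: a residue.} Write $\iota n=(Z_1,Z_2)$ and $\iota m_2=(W_1,W_2)$. On the annulus $1/q<v(u)<1$, equation \eqref{eq:cob} reads
\[Z_1-\varphi Z_2=-W_1,\qquad Z_2-\varphi Z_1=1-W_2.\]
There $v_s(\Lambda)=r(s-1)$, so $v_s(W_1)\ge(r-2\nu)s>0$ and $v_s(W_2)\ge r(1-s)>0$. On the punctured disc $v(u)>1/q$, the function $Z_1$ is holomorphic, and the only pole of $Z_2$ is at $t=1$, of order at most $r$. Adding the constant terms of the two equations shows that
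\[\Res_{t=1}Z_2\,dt/t=-\Res_{t=1}\log(t)\,dZ_2\]
is a unit. Now $dZ_2=\Lambda^{-1}\omega_2\,dt/t$, where $\omega_2$ is the second component of $\omega$. Its Laurent coefficients at $t=1$ have valuation at least $v_1(\omega_2)\ge F(1)+\nu$. Only the terms $(t-1)^i/i$ of $\log t$ with $i\le r$ contribute to the residue. So $F(1)+\nu\le\ell$, where $\ell=\lfloor\log_pr\rfloor$. By \eqref{eq:F},
\[\nu(1-q^{-2})\le\ell+2f\qquad\text{or}\qquad\nu(1-q^{-1})\le\ell+f.\]

Suppose $r>q^2$, and write $\ell=2f+i$. Since $q-1\ge4f$, the number $\nu(1-q^{-2})=r(q-1)/q^2$ is at least $4f\cdot3^i$, strictly so if $i=0$. It therefore exceeds $4f+i$. Also $\nu(1-q^{-1})\ge\frac9{10}\cdot4f\cdot3^i>3f+i$. Both alternatives fail.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
By Lemma~\ref{lem:far}, $r=qk+b$ with $0\le k<q$ and $1\le b\le q$. We have $b\ne k$, since $q+1\nmid r$. Suppose $\gamma_i\notin\Z_p$ for some $i\le k$, and put $\mu=\min_{i<\nu}v(\gamma_i)$. We claim that
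\[\mu<0\qquad\text{and}\qquad \delta_i:=v(\Lambda_i)+q(i-\nu)>\mu\quad\text{for all }i>\nu.\]
Recall that $v(\Lambda_i)\ge-i$.
\begin{itemize}
\item If $b>k$, then $k<\nu<k+1$, so $\mu\le-1$. Moreover $q(k+1-\nu)\ge q(k+1)/(q+1)>k$, so $\delta_i>-1$ for $i>k$.
\item If $b<k$, then $k-1<\nu<k$. By Lucas' theorem $p\nmid\binom rb$ and $p\mid\binom rk$. Thus $\mu\le-b$, and $\delta_k\ge1-k+q(k-b)/(q+1)>-b$. For $i>k$ we have $\delta_i\ge0$.
\end{itemize}

Note that $\delta_i=w_1(\Phi(0,\Lambda_iu^i))$, and that $\Lambda_iu^i\to0$ in $\cT$. Apply Lemma~\ref{lem:class} with $C=0$, and then Lemma~\ref{lem:trunc}. For $g=p^{-\mu}\sum_{i<\nu}\gamma_iu^i$ we obtain
\[(0,g)\in\varpi\cO_\cE^2+(1-\Phi)\cE^2.\]
By \eqref{eq:inj}, $(0,\bar g)=(1-\Phi)(y,z)$ for some $y,z\in\F(\!(u)\!)$. Hence $(0,\bar g)=(1-\Phi^2)(0,z)$. The polynomial $\bar g$ is nonzero and divisible by $u$, so the lowest weight of $(0,\bar g)$ lies in $(-\nu,0)$. But the lowest weight of $(1-\Phi^2)(0,z)$ is either positive or at most $-q^2/(q+1)\le-\nu$. This is a contradiction.
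\end{proof}

\subsection{Gaps divisible by $q$}
In this subsection $r=kq$ with $2\le k\le\kappa(v(r))$. By \eqref{eq:binom},
\[v(\gamma_i)=v(r)-i-v(i)\quad(1\le i\le k),\qquad\text{and so}\quad v(\gamma_k)=f-k.\]
Put $\mu=\min_{0<i<k}v(\gamma_i)$. Then $0\le\mu\le v(r)-k+1$, so $k\le f+1+v(k)$. We have
\begin{equation}\label{eq:q-large}
q>2k+1+\mu.
\end{equation}
Indeed, the right side is at most $k+f+v(k)+2$. If $f=2$, then $k\le3$ and this is at most $8$. If $f\ge3$, the bound $v(k)\le k/3$ shows that it is at most $3f+4<3^f$. Note also that $u^r-E^r\in p^{v(r)+1}\Z_p[u]$.

The next lemma is a variant of the descent in \cite{BL}.

\begin{lemma}\label{lem:descent}
Let $A$ satisfy \eqref{eq:height}, and let $X\in M_2(\cT)$ have $v_1(X)>k$. Then $(1+X)A$ is equivalent to a matrix that satisfies \eqref{eq:height} and is congruent to $A$ modulo $\varpi$.
\end{lemma}
\begin{proof}
The part $X_0$ of $X$ of degree at most $k$ is divisible by $\varpi$. Put $A_1=(1+X_0)A$. Then
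\[(1+X)A=(1+X_1)A_1\sim A_1(1+\varphi X_1),\]
where $u^{k+1}\mid X_1$ and $v_1(X_1)\ge v_1(X)$. Thus $v_1(\varphi X_1)\ge v_1(X)+(q-1)(k+1)\ge v_1(X)+r+1$. Divide: $\varphi X_1=R+E^rS$ with $\deg R<r$. Then $\varpi\mid R$ and $v_1(S)\ge v_1(X)+1$. With $A_2=A_1(1+R)$, we get $A_1(1+\varphi X_1)=(1+X')A_2$, where $X'=A_1S\cdot E^rA_2^{-1}$ has $v_1(X')\ge v_1(X)+1$. Iterate and pass to the limit.
\end{proof}

Call an element of $\cT$ \emph{negligible} if it is the sum of an element of $\varpi\gS$ and an element with $v_1>r+k$. It then has the form $R+E^rS$ with $R\in\varpi\gS$ and $v_1(S)>k$. Suppose the second row of $A$ is $(E^r,0)$ or $(0,E^r)$. Then Lemma~\ref{lem:descent} still applies after a negligible element is added to the entry above $E^r$. By \eqref{eq:q-large}, if $g\in\Z_p[\![t]\!]$, the part of $p^{-\mu}\varphi(g)$ of degree greater than $r$ has $v_1>r+k$.

\begin{prop}\label{prop:small-k}
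Suppose $k\le f$. Then $\dim\cN<1$. The stack $\cZ$ is reducible if $k=f$ and $\mu>0$, and irreducible otherwise.
\end{prop}
\begin{proof}
For $v(a)>0$ the entry $a\varphi(\Lambda)$ in \eqref{eq:Va} is negligible. So $V_a$ has the same irreducible reduction as $V_0$, and $\dim\cN=0$.

For the ordinary points, consider
\[\mat\alpha{b\,\varphi(\Lambda_+)^{-1}}0{E^r},\qquad\Lambda_+=\prod_{i\ge0}\varphi^i(e),\quad\alpha\in\cO^\times,\quad b\in\{1,p^{-\mu}\}.\]
Its period matrix is $\diag(1,\Lambda_+)$, so it satisfies \eqref{eq:crys}. Put $\gamma_i^-=\binom{-r}i(-p)^{-i}$, which has the same valuation as $\gamma_i$ for $i\le k$. Conjugate by $\smat1{b\gamma_k^-}01$. Up to a negligible term, the upper right entry becomes
\[x=b\Big(1+\alpha\gamma_k^-+\sum_{0<i<k}\gamma_i^-u^{qi}\Big).\]
If $x$ is integral, Lemma~\ref{lem:descent} gives a $G_{K_\infty}$-stable lattice, in an ordinary representation, with reduction $\smat{\bar\alpha}{\bar x}0{u^r}$.

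A nonzero $\bar x\in\F[u^q]$ of degree less than $r$ defines a nonsplit extension. Indeed, suppose $\bar x=\bar\alpha\varphi y-u^ry$. Then $y\in\F(\!(u^q)\!)$. Comparing valuations shows that $y$ has $u$-adic valuation zero. Since $0<k<q$, the coefficient of $u^r$ on the right is $-y(0)\ne0$, a contradiction.

The ratio of the two residual characters is, on inertia, the $\pm k$-th power of a fundamental character. It is neither trivial nor cyclotomic, so restriction to $G_{K_\infty}$ is injective on extension classes \cite[Lem.~5.4.2]{GLS15}. A $G_{K_\infty}$-stable lattice with nonsplit reduction is unique up to scaling. So when $\bar x\ne0$, our lattice is the $G_K$-stable lattice with nonsplit reduction.

Suppose $k<f$ or $\mu=0$, and take $b=1$. Then $\bar x$ is nonzero and depends only on $\bar\alpha$. So $\cZ$ contains exactly one nonsplit extension for each pair of unramified parameters. Its other points are split or irreducible, and form a set of dimension zero. As $\cZ$ is equidimensional, it is irreducible.

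Suppose $k=f$ and $\mu>0$. Take $b=p^{-\mu}$, and choose $\alpha$ with $1+\alpha\gamma_k^-=p^\mu s$, where $s\in\overline\Z_p$. Then $\bar x=\bar s+g$ for a fixed nonconstant polynomial $g$, and $\bar\alpha$ is independent of $s$. This gives infinitely many non-isomorphic nonsplit extensions with the same characters. With their unramified twists they form a set of dimension one on which the ratio of the characters is constant. It is not constant on $\cZ$, so $\cZ$ is reducible.
\end{proof}

The last case resembles the behaviour near $a^2=-p$ for $K=\Q_p$ and $r=2p$; see \cite[Thm.~3.2.1]{Ber}.

\begin{prop}\label{prop:large-k}
Suppose $k>f$. Then $\dim\cN=1$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:family}, it suffices to find $a$ with $v(a)>0$ such that $V_a$ has reducible reduction. Put $\delta=(k-f)/2$. Choose $\beta$ with $v(\beta)=\mu+\delta$, and choose $a$ with $\gamma_ka^2=1-\beta$. Put $G=a\gamma_k$. Then $v(a)=\delta$, $v(G)=-\delta$ and $v(a/\beta)=-\mu$. Define $z$ and $w$ by
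\[a\varphi(\Lambda)=a+\beta z+GE^r,\qquad w=1-Gz.\]
Conjugate the second matrix in \eqref{eq:Va} by $\smat1G01$, and then by $\diag(\beta,1)$. This gives
\begin{equation}\label{eq:loop}
\mat{a+\beta z}{-w}{\beta E^r}{GE^r}=\mat w0{-GE^r}{w^{-1}}\mat{a+z/w}{-1}{E^r}0.
\end{equation}
Write $z=z_1+z_2+z_3$, where
\[z_1=\frac a\beta\Big(\sum_{0<i\le k/2}\gamma_iu^{qi}+\gamma_k(u^r-E^r)\Big),\qquad z_2=\frac a\beta\sum_{k/2<i<k}\gamma_iu^{qi}.\]
Then $z_2$ is integral, $v_1(z_3)>r+k$, and each $v_1(z_i)\ge q$. So $v_1(Gz_i)>k$, and the first factor in \eqref{eq:loop} is $1+X$ with $v_1(X)>k$.

We check that $Gz_1$ is integral. The last term of $z_1$ has coefficients of valuation at least $v(r)+1-2\delta-\mu\ge f>\delta$. For $i\le k/2$ we have
\[v(\gamma_i)-\mu\ge k-1-i-v(i)\ge\delta+(f/2-1-v(i)),\]
so it is enough to show $f\ge2v(i)+2$. This is clear if $v(i)=0$. Otherwise $k\ge2\cdot3^{v(i)}\ge6$, so $v(k)\le k/4$. Then $f\ge\frac34k-1\ge\frac32\cdot3^{v(i)}-1>2v(i)+1$.

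It follows that $\varpi\mid z_1$. Hence $\bar z_2\ne0$, by the definition of $\mu$, and $1-Gz_1\in\gS^\times$. Up to units of $\cT$ with $v_1=0$, the difference between $z/w$ and
\[x=\frac{z_1}{1-Gz_1}+\frac{z_2}{(1-Gz_1)^2}\in\gS\]
is the sum of $z_3$ and $Gz_2^2$. This is negligible, as $v_1(Gz_2^2)\ge q(k+1)-\delta>r+k$. By Lemma~\ref{lem:descent}, $V_a$ has a $G_{K_\infty}$-stable lattice with reduction $\smat{\bar x}{-1}{u^r}0$. Here $\bar x$ has $u$-adic valuation $qi$ for some $0<i<k$. The equation $g=u^r/(\bar x-\varphi g)$ has a solution $g\in u^q\F[\![u]\!]$, by iteration. The vector $(1,g)$ spans a $\varphi$-stable line, so the reduction of $V_a$ is reducible.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
By Lemma~\ref{lem:N}, condition (1) says that $\cZ$ is irreducible and $\dim\cN<1$. If $q-1\nmid r$, the same lemma shows that the first of these implies the second.

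Assume (1). Proposition~\ref{prop:obstruction} gives $r\le q\kappa(v(r))$. If equality held, then $k=r/q$ would satisfy $k+v(k)>v(r)$, that is, $k>f$. This contradicts Proposition~\ref{prop:large-k}. If $r=fq$, then $\mu=0$ by Proposition~\ref{prop:small-k}. So (2) holds.

Assume (2). If $q\nmid r$ or $r=q$, then $\cZ$ is irreducible by Theorem~\ref{thm:A}. In the notation of Section~\ref{sec:proofA}, every finite type point of $\cN$ comes from a point of $\cW$ over the proper closed substack of $\cF$ where the trace of $A(0)$ vanishes. Hence $\dim\cN<1$. Otherwise $r=kq$ with $2\le k<\kappa(v(r))$. Then $k\le f$, and Proposition~\ref{prop:small-k} gives (1). \qed

\end{document}
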